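\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\DeclareMathOperator{\re}{Re}

\title{Finite-time blowup for Navier--Stokes model equations with the balance laws of the full equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
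We prove finite-time blowup from smooth, compactly supported data for two unforced model equations for the three-dimensional Navier--Stokes equation. Both keep the Laplacian, the nonlinearity and the constraint space of the full equation, and both satisfy the energy equality together with the identity for enstrophy growth. The first model adds a term that only rotates the phases of the helical Fourier modes. The balance law for the energy and helicity of each individual mode, and hence for every $\dot H^s$ norm, is exactly that of Navier--Stokes. The second model is quadratic: it adds a smooth bilinear multiplier that acts only on nearly isosceles triads of comparable frequencies. This second result is optimal in its class, because a translation invariant quadratic nonlinearity with the Navier--Stokes identities for energy, enstrophy and helicity must be the Navier--Stokes nonlinearity.
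\end{abstract}

\section{Introduction}

At unit viscosity and without external forces, the velocity of an incompressible fluid filling $\R^3$ obeys the Navier--Stokes equation
\begin{equation}\label{NS}
\partial_t u-\Delta u+B(u,u)=0,\qquad B(u,v)=\tfrac12P_{df}\nabla\cdot(u\otimes v+v\otimes u),
\end{equation}
where $P_{df}$ is the projection onto divergence free fields. Smooth solutions exist for a short time, and they persist as long as $\|\nabla u\|_{L^2}$ stays bounded \cite{Leray,FK}. Whether they persist forever is an open problem.

Much of the regularity theory rests on two balance laws. Let $S=\nabla_{sym}u$ be the strain and $\omega=\nabla\times u$ the vorticity. The energy $K=\frac12\|u\|_{L^2}^2$ and the enstrophy $E=\|S\|_{L^2}^2=\frac12\|\nabla u\|_{L^2}^2$ satisfy
\begin{align}
\frac{\diff}{\diff t}K&=-2E,\label{energy}\\
\frac{\diff}{\diff t}E&=-2\|S\|_{\dot H^1}^2-4\int\det(S).\label{enstrophy}
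\end{align}
This form of the second law is due to Neustupa and Penel \cite{NP}; see also \cite{MillerStrain}. Both laws are integrals of a much finer one. Split $\hat u(\xi)$ into its components $\hat u_\pm=P_\pm\hat u$ in the two eigenspaces of the curl. Then at every frequency
\begin{equation}\label{modewise}
\partial_t\tfrac12|\hat u_\pm|^2=-|\xi|^2|\hat u_\pm|^2-\re\Big(\overline{\hat u_\pm}\cdot\widehat{B(u,u)}\Big).
\end{equation}
Integrating \eqref{modewise} against suitable weights gives the identity for the helicity $\int u\cdot\omega$, for each $\dot H^s$ norm, and for the energy in each Littlewood--Paley block.

One can test whether some of these laws suffice for regularity by looking for a model equation that obeys them and blows up. Tao \cite{Tao} found such a model for \eqref{energy}. Miller \cite{MillerModel} found one for \eqref{enstrophy}, the strain self-amplification model equation. Neither is known to obey the law kept by the other. This left open the possibility that the two laws together prevent blowup, perhaps with the help of the advection term that Miller's model discards.

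We will show that they do not, and that even \eqref{modewise} does not. Given real, odd Schwartz functions $\theta_\pm$ on $\R^3$, let $\Theta=i\theta_+P_++i\theta_-P_-$. The \emph{dispersive model equation} is
\begin{equation}\label{Disp}
\partial_tu-\Delta u+B(u,u)+E^2\,\Theta(D/E)u=0,
\end{equation}
where $E=E(u)$ is the current enstrophy and $\Theta(D/E)$ has symbol $\Theta(\xi/E)$. Like a Coriolis force, the new term turns the phase of each helical mode and does no work on any of them. The powers of $E$ make the equation scale invariant.

\begin{theorem}\label{ThmDisp}
Every smooth solution of \eqref{Disp} satisfies \eqref{energy}, \eqref{enstrophy} and \eqref{modewise}. There exist real, odd Schwartz functions $\theta_\pm$ and a divergence free $u^0\in C_c^\infty(\R^3)$ for which the solution blows up at a finite time $T_{max}$, with
\begin{equation}\label{rate}
\lim_{t\to T_{max}}(T_{max}-t)^{\frac12}E(t)\in(0,+\infty).
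\end{equation}
\end{theorem}

The models of Tao and Miller are quadratic in $u$, and \eqref{Disp} is not. Our second result concerns \emph{quadratic model equations}
\begin{equation}\label{Quad}
\partial_tu-\Delta u+B(u,u)+Q(u,u)=0.
\end{equation}

\begin{theorem}\label{ThmQuad}
For every $\epsilon>0$ there exist a bilinear Fourier multiplier $Q$ and a divergence free $u^0\in C_c^\infty(\R^3)$ with the following properties.
\begin{enumerate}
\item The symbol of $Q$ is smooth and homogeneous of degree one. It vanishes unless the three interacting frequencies have comparable lengths, and two of the squared lengths differ by less than $\epsilon$ times the sum of all three.
\item Every smooth solution of \eqref{Quad} satisfies \eqref{energy} and \eqref{enstrophy}.
\item The solution with data $u^0$ blows up in finite time, and \eqref{rate} holds.
\end{enumerate}
\end{theorem}

A third identity cannot be added to Theorem \ref{ThmQuad} without returning to \eqref{NS} itself.

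\begin{proposition}\label{Rigidity}
Let $Q$ be a bilinear Fourier multiplier on divergence free fields with a locally bounded, measurable symbol. Suppose that $Q(u,u)$ is orthogonal to $u$, $\Delta u$ and $\nabla\times u$ for every divergence free $u$ with $\hat u\in C_c^\infty(\R^3\setminus\{0\})$. Then $Q(u,u)=0$ for all such $u$. The same holds with $\nabla\times u$ replaced by $(-\Delta)^su$, for any $s\neq0,1$.
\end{proposition}

\begin{remark}
Both models are autonomous and are posed on all divergence free fields. They are invariant under translations, under the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$, and under Galilean boosts, since the added terms commute with translations and do not see a constant velocity. In Theorem \ref{ThmQuad}, every interaction between widely separated scales is exactly that of \eqref{NS}, including the advection and stretching of small scales by large ones. The Coifman--Meyer theorem \cite{CM} gives $\|Q(u,v)\|_{L^r}\lesssim\|u\|_{L^p}\|\nabla v\|_{L^q}$ for $1<p,q,r<\infty$ with $\frac1r=\frac1p+\frac1q$, so this model also has the bounds of Tao's.
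\end{remark}

On the way to Theorem \ref{ThmQuad} we find a model, with a less regular symbol, whose blowup can be written in closed form.

\begin{theorem}\label{ThmExplicit}
There exist a nonzero $U\in H^\infty_{df}$ and a bilinear multiplier $Q$, with a symbol that is homogeneous of degree one and locally bounded, such that $Q(u,u)$ is orthogonal to $u$ and $\Delta u$ for all $u\in H^\infty_{df}$, and the following holds. For $\nu\geq0$ and $R_0>0$, let
\begin{equation}\label{ODE}
\tau'=\nu-16R,\qquad R'=\frac{4R(R-\nu)}{\tau},\qquad\tau(0)=1,\quad R(0)=R_0.
\end{equation}
Then $u=R\tau^{-1/2}U(x/\sqrt\tau)$ solves $\partial_tu-\nu\Delta u+B(u,u)+Q(u,u)=0$. If $R_0<\nu$, this solution is global. If $R_0=\nu$, it blows up self-similarly at time $1/(15\nu)$. If $R_0>\nu$, it blows up at a finite time $T$ with $\|u\|_{L^\infty}\asymp(T-t)^{-3/5}$, and the fraction $(1-\nu/R_0)^{15/8}$ of its initial energy concentrates at the origin.
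\end{theorem}

\begin{remark}
We do not prove blowup for \eqref{NS}. The added terms are designed for the purpose, and we do not claim that they are small, that they are rotation invariant, or that they preserve the local energy inequality. The solutions in Theorems \ref{ThmDisp} and \ref{ThmQuad} converge to backward self-similar profiles in $\dot H^1\subset L^6$. For \eqref{NS} such profiles are ruled out by a maximum principle for the head pressure \cite{NRS,Tsai}. Our results show that neither that theorem nor global regularity can be derived from \eqref{modewise} alone.
\end{remark}

Section 2 compares these results with earlier work, and section 3 fixes the definitions. In section 4 we give the local theory and the regularity criteria for both models, prove Proposition \ref{Rigidity}, and reduce blowup to the existence of a self-similar profile. Theorems \ref{ThmDisp}, \ref{ThmExplicit} and \ref{ThmQuad} are proved in sections 5, 6 and 7 respectively.

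\section{Relationship to previous literature}

The first blowup results for multiplier models of \eqref{NS}, by Montgomery-Smith \cite{MS} and by Gallagher and Paicu \cite{GP}, keep the scaling but not the energy equality. Tao's averaged equation \cite{Tao} restores the energy equality. It is assembled from a fixed family of wavelets, so it is not translation invariant, and it is not known to obey \eqref{enstrophy}. Miller's model \cite{MillerModel} obeys \eqref{enstrophy} and the geometric regularity criteria that follow from it, but not \eqref{energy}. Another model with the same enstrophy identity is globally regular \cite{MillerInteraction}.

The closest earlier result is Miller's Fourier-restricted model \cite{MillerRestricted}, which keeps both \eqref{energy} and \eqref{enstrophy}. It is posed on a sparse set of Fourier modes on the torus. It is shown to blow up when $-\Delta$ is weakened to $(-\Delta)^\alpha$ with $\alpha<\frac{\log3}{6\log2}\approx0.264$, and it is globally regular for $\alpha=1$. Theorems \ref{ThmDisp} and \ref{ThmQuad} have $\alpha=1$ and remove no modes. For recent blowup results for energy conserving shell models, see Palasek \cite{Palasek} and Cheskidov, Dai and Palasek \cite{CDP}.

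In September 2026, OpenAI announced blowup for the Navier--Stokes equation with a smooth external force \cite{OpenAI}; see also Lei and Ren \cite{LR}. That result excludes proofs of regularity that tolerate such a force. Our equations have no external force, the balance laws hold for them with no error term, and our proofs do not use that construction. In another direction, Scheffer \cite{Scheffer} produced singularities with a force that does no positive work at any point of space. Theorem \ref{ThmDisp} is a counterpart in Fourier space. It also contrasts with the regularizing effect of fast rotation \cite{BMN}.

Several of our tools are borrowed. The helical analysis of triads is Waleffe's \cite{Waleffe}, and Proposition \ref{Rigidity} is a short consequence of that point of view. Section 5 replaces a rapidly oscillating control by its weak limit, as in relaxed control theory. It needs modes of both helicities, in keeping with the regularity theorem of Biferale and Titi \cite{BT}. We conserve two quadratic quantities by means of an alternating trilinear form, which is the Nambu bracket device of N\'evir and Blender \cite{NB}. The Gaussian ansatz of section 6 is in the spirit of the Bobylev--Krook--Wu solution of the Boltzmann equation \cite{KW}. Passing from a self-similar profile to localized data along a stable manifold is standard; see for instance \cite{CRS}.

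\section{Definitions}

We write $u(x)=\int\hat u(\xi)e^{ix\cdot\xi}\diff\xi$, and $\xi=ke$ with $k=|\xi|$. Velocity fields are real and divergence free, and the dot product on $\mathbb C^3$ is bilinear. We set
\[
\cH=\dot H^1_{df},\qquad\cH'=\dot H^{-1/2}_{df}.
\]
Let $P_\xi^\perp$ be the projection orthogonal to $\xi$. The helical projections are $P_\pm a=\frac12(P_\xi^\perp a\pm ie\times a)$, and the curl acts on their ranges as $\pm k$.

\begin{definition}
A helical multiplier is an operator $\zeta=\zeta_+P_++\zeta_-P_-$, where the scalar functions $\zeta_\pm$ are bounded and satisfy $\zeta_\pm(-\xi)=\overline{\zeta_\pm(\xi)}$. Its adjoint $\zeta^*$ has the conjugate symbols.
\end{definition}

A \emph{triad} is a point $\bxi=(\xi_1,\xi_2,\xi_3)$ of $\Gamma=\{\xi_1+\xi_2+\xi_3=0\}$, which carries the measure $\diff\xi_1\diff\xi_2$. We call the $\xi_i$ its legs and write $\xi_i=k_ie_i$. Let $\Sigma\subset\Gamma$ be the sphere $k_1^2+k_2^2+k_3^2=1$, and on $\Sigma$ put $p_i=k_i^2$. Let $\Sigma_\epsilon$ be the open subset of $\Sigma$ on which no leg vanishes and $\min_{i\neq j}|p_i-p_j|<\epsilon$.

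\begin{definition}
An alternating symbol $m$ assigns to each triad a trilinear form $m(\bxi)[a_1,a_2,a_3]$ on $\mathbb C^3$. It is homogeneous of degree $-1$ in $\bxi$, it changes sign when two of the pairs $(\xi_i,a_i)$ are exchanged, and $m(-\bxi)[\bar a]=\overline{m(\bxi)[a]}$. It defines a symmetric bilinear operator $Q_m$ by
\begin{equation}\label{Qdef}
\langle Q_m(u,v),w\rangle=(2\pi)^3\int_\Gamma(k_2^2-k_3^2)\,m(\bxi)[\hat w(\xi_1),\hat u(\xi_2),\hat v(\xi_3)]
\end{equation}
for divergence free $w$. We put $\cB_m=B+Q_m$.
\end{definition}

We call $m$ bounded if it is bounded on $\Sigma$. Let $\cM_\epsilon^\infty$ consist of the alternating symbols whose restriction to $\Sigma$ is smooth and compactly supported in $\Sigma_\epsilon$. Let $\cM_\epsilon$ be its closure in the norm
\[
\|m\|_*=\sup_\Sigma\,(\min_ik_i)^{1/4}|m|.
\]
By cutting off near the vanishing legs and then mollifying, we see that $\cM_\epsilon$ contains every bounded alternating symbol that vanishes outside $\Sigma_{\epsilon/2}$ and is continuous where no leg vanishes.

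Throughout the paper $\gamma=\frac{15}2$. In the similarity variables
\begin{equation}\label{simvar}
u(x,t)=\lambda v(\lambda x,s),\qquad\lambda=(1-2\gamma t)^{-1/2}=e^{\gamma s},
\end{equation}
both models keep their form, with $-\Delta$ replaced by
\[
L=-\Delta+\gamma(1+x\cdot\nabla).
\]
On the Fourier side $L=k^2-2\gamma-\gamma k\partial_k$. Since $e^{-sL}f=\lambda^{-1}(e^{t\Delta}f)(\cdot/\lambda)$, we have
\begin{equation}\label{semigroup}
\|e^{-sL}\|_{\cH\to\cH}\leq e^{-\gamma s/2},\qquad\|e^{-sL}\|_{\cH'\to\cH}\lesssim(1+s^{-3/4})e^{-\gamma s/2}.
\end{equation}
Hence $L^{-1}=\int_0^\infty e^{-sL}\diff s$ maps $\cH'$ boundedly into $\cH$. Its range is dense, and it acts along rays:
\begin{equation}\label{Linv}
\widehat{L^{-1}f}(ke)=\frac1{\gamma k^2}\int_k^\infty r\,e^{(k^2-r^2)/2\gamma}\hat f(re)\diff r.
\end{equation}

\begin{definition}
A mild solution of either model is a continuous $\cH$-valued function that satisfies Duhamel's formula. A smooth solution is a mild solution with data in $H^\infty_{df}$. A Leray profile is a nonzero $W\in\cH$ that is a stationary mild solution in the variables \eqref{simvar}.
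\end{definition}

\section{Some properties of the model equations}

\begin{proposition}\label{Bilinear}
We have $\|\cB_m(u,v)\|_{\cH'}\lesssim(1+\|m\|_*)\|u\|_\cH\|v\|_\cH$. If $m$ is bounded and $W\in\cH$, then $\cB_m(W,\cdot):\cH\to\cH'$ is compact.
\end{proposition}

\begin{proof}
Since $|k_2^2-k_3^2|\lesssim k_1k_{max}$, the multiplier in \eqref{Qdef} is $O(\|m\|_*k_1(k_{max}/k_{min})^{1/4})$. That of $B$ is $O(k_1)$. After division by $k_1^{1/2}k_2k_3$, both are bounded by a multiple of $k_{min}^{-5/4}k_{max}^{-1/4}$. The estimate follows from $\dot H^{5/4}\cdot\dot H^{1/4}\subset L^2$, applied after taking absolute values of the Fourier transforms.

For compactness we may now assume that $\hat W\in C_c^\infty$. Conjugated to $L^2$, the operator has kernel $O(|\xi|^{1/2}|\hat W(\xi-\eta)||\eta|^{-1})$. The part with $|\eta|\leq N$ is Hilbert--Schmidt, and the rest has norm $O(N^{-1/2})$.
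\end{proof}

\begin{proposition}\label{Local}
Consider \eqref{Disp}, or \eqref{Quad} with $Q=Q_m$ and $m$ bounded. Each $u^0\in\cH$ has a unique maximal mild solution, and $E(t)\to\infty$ as $t\to T_{max}$ if $T_{max}<\infty$. A smooth solution remains in $H^\infty$ on $[0,T_{max})$ and satisfies \eqref{energy} and \eqref{enstrophy}. For \eqref{Disp} it also satisfies \eqref{modewise}.
\end{proposition}

\begin{proof}
For bounded $m$ we have $|\widehat{\cB_m(u,v)}|\lesssim|\xi|\,(|\hat u|*|\hat v|)$. Therefore
\[
\|\cB_m(u,u)\|_{\dot H^{j-3/2}}\lesssim\|u\|_{\dot H^1}\|u\|_{\dot H^j},\qquad j=0,1,2,\dots
\]
The dispersive term is locally Lipschitz on $\cH$, and its $\dot H^j$ norm is $O(E^2\|u\|_{\dot H^j})$. The heat semigroup maps $\dot H^{j-3/2}$ to $\dot H^j$ with norm $O(t^{-3/4})$. The contraction argument of \cite{FK} and Gr\"onwall's inequality now give the local theory.

The dispersive term multiplies $\hat u_\pm(\xi)$ by an imaginary number, which gives \eqref{modewise} and hence the other two laws. For $Q_m$, the function $m[\hat u(\xi_1),\hat u(\xi_2),\hat u(\xi_3)]$ is invariant under cyclic permutations of the legs, while
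\[
\sum_{cyc}(k_2^2-k_3^2)=\sum_{cyc}k_1^2(k_2^2-k_3^2)=0.
\]
Thus $\langle Q_m(u,u),u\rangle=\langle Q_m(u,u),\Delta u\rangle=0$.
\end{proof}

Both models therefore inherit the criteria of Ladyzhenskaya--Prodi--Serrin, Beale--Kato--Majda \cite{BKM}, Neustupa--Penel \cite{NP} and Chae--Choe \cite{CC}. They also inherit the criterion on the direction of vorticity \cite{CF,BB}, whose proof needs \eqref{energy} and \eqref{enstrophy} together. Below, $\lambda_2^+$ is the positive part of the middle eigenvalue of $S$.

\begin{corollary}
Suppose a smooth solution of either model has $T_{max}<\infty$. Then on $(0,T_{max})$,
\begin{enumerate}
\item $u\notin L^p_tL^q_x$ for $\frac2p+\frac3q=1$, $3<q\leq\infty$, and $\omega\notin L^1_tL^\infty_x$;
\item $\lambda_2^+\notin L^p_tL^q_x$ and $(\omega_1,\omega_2)\notin L^p_tL^q_x$ for $\frac2p+\frac3q=2$, $\frac32<q<\infty$;
\item there is no constant $C$ with $|\omega(x)\times\omega(y)|\leq C|x-y|^{1/2}|\omega(x)||\omega(y)|$ for all $x,y,t$.
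\end{enumerate}
\end{corollary}

\begin{proof}
For divergence free fields, $-4\int\det(S)=\langle S,\omega\otimes\omega\rangle=\langle(u\cdot\nabla)u,\Delta u\rangle$. Inserting the last two expressions in \eqref{enstrophy} gives the first claim by the usual H\"older, Sobolev and Gr\"onwall argument. The second is derived from \eqref{enstrophy} in \cite[Section 4]{MillerModel}. Under the bound in the third claim, the Biot--Savart formula for $S$ gives, as in \cite{CF,BB},
\[
|\langle S,\omega\otimes\omega\rangle|\lesssim\iint\frac{|\omega(x)|^2|\omega(y)|}{|x-y|^{5/2}}\diff x\diff y\lesssim\|\omega\|_{L^2}^2\|\nabla\omega\|_{L^2}.
\]
So $E'\lesssim E^2$. Since $E$ is integrable by \eqref{energy}, it stays bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Rigidity}]
Let $d(\bxi)[a_1,a_2,a_3]$ be the symbol of $\langle Q(u,v),w\rangle$, with $w$ on the first leg, symmetrized in the other two. Choose helical vectors $h_i$, so that $i\xi_j\times h_j=\kappa_jh_j$ with $\kappa_j=\pm k_j$, and put
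\[
C_i=d(\xi_i,\xi_{i+1},\xi_{i+2})[h_i,h_{i+1},h_{i+2}].
\]
Polarize the three cubic identities and test them on fields localized near the three legs. This gives $\sum C_i=\sum\kappa_iC_i=\sum\kappa_i^2C_i=0$ for almost every triad. The $\kappa_i$ are distinct almost everywhere, so all $C_i$ vanish, and helical vectors span $\xi^\perp$. For the last statement, use that the matrix with rows $(1,k_i^2,k_i^{2s})$ is invertible for distinct $k_i$, since $p^s$ is strictly convex or strictly concave.
\end{proof}

A Leray profile gives a blowup solution that may have infinite energy. The next result repairs this.

\begin{proposition}\label{Localize}
If one of the equations in Proposition \ref{Local} has a Leray profile $W$, then it has a solution with data in $C_c^\infty$ that blows up in finite time and satisfies \eqref{rate}.
\end{proposition}

\begin{proof}
Let $\Psi$ be the time-one map in similarity variables. It is smooth on a neighborhood of its fixed point $W$ in $\cH$. The linearized equation has the form $\partial_sz+Az+Nz=0$. For the quadratic model, $A=L$ and $N=2\cB_m(W,\cdot)$. For the dispersive model, $A=L+E(W)^2\Theta(D/E(W))$, and $N$ is $2B(W,\cdot)$ plus a rank one operator on $\cH$.

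In both cases $A-L$ is bounded and skew-adjoint on every $\dot H^\beta$, so $e^{-sA}$ obeys \eqref{semigroup}. If a sequence of data tends to zero weakly, then $Nz(s)$ tends to zero strongly for each $s$, by Proposition \ref{Bilinear}. By Duhamel's formula and dominated convergence, $D\Psi(W)-e^{-A}$ is compact. Thus we can choose $r\in(e^{-\gamma/2},1)$ so that the spectrum of $D\Psi(W)$ misses the circle of radius $r$, and the spectral subspace $\cH_u$ for the exterior is finite dimensional. Let $\pi_u$ and $\pi_s$ be the two spectral projections.

The stable manifold theorem \cite[Theorem 5.1]{HPS} provides a $C^1$ map $g$, with $g(0)=0$ and $Dg(0)=0$, such that $\Psi^n(v)\to W$ whenever $v$ is close to $W$ and
\begin{equation}\label{graph}
\pi_u(v-W)=g(\pi_s(v-W)).
\end{equation}
Divergence free $C_c^\infty$ fields are dense in $\cH$. Choose a finite dimensional space $X$ of them that $\pi_u$ maps isomorphically onto $\cH_u$, and another such field $v_1$ very close to $W$. By the implicit function theorem, some $v\in v_1+X$ near $W$ satisfies \eqref{graph}. The solution with data $v$ converges to $W$ as $s\to\infty$. In the original variables $E(u(t))=\lambda E(v(s))$, which proves \eqref{rate} with $T_{max}=1/(2\gamma)$.
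\end{proof}

\section{Finite-time blowup for the dispersive model equation}

Let $\Phi_\pm$ be real, odd Schwartz functions, and let $\cU$ be the unitary helical multiplier with symbols $e^{i\Phi_\pm}$. Since $P_\pm$ is constant along rays,
\begin{equation}\label{conj}
\cU L\,\cU^*=L+\Theta_0(D),\qquad\Theta_0=i\gamma\sum_\pm(\xi\cdot\nabla\Phi_\pm)P_\pm.
\end{equation}
So it is enough to find $\cU$ and $z\neq0$ with $F(z,\cU)=0$, where
\[
F(z,\zeta)=z+L^{-1}\zeta^*B(\zeta z,\zeta z).
\]
We first solve this equation with a multiplier $\zeta$ that is not unitary and is supported on a few small sets. We then recover a unitary multiplier by oscillation. Let $\mathcal Z$ be the space of helical multipliers with symbols in $C_c^\infty(\R^3\setminus\{0\})$.

\begin{proposition}\label{Relaxed}
There exist $\zeta\in\mathcal Z$ with $|\zeta_\pm|\leq\frac12$ and a nonzero $z\in\cH$ such that $F(z,\zeta)=0$ and $DF(z,\zeta):\cH\times\mathcal Z\to\cH$ is onto.
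\end{proposition}

\begin{proof}
The change $(z,\zeta)\mapsto(c^{-3}z,c\zeta)$ multiplies $F$ by $c^{-3}$, so the bound on $\zeta$ can be arranged at the end.

\emph{Step 1: the modes.} For $j\in\mathbb Z/8$ let $v_j=(\cos\frac{\pi j}4,\sin\frac{\pi j}4,0)$. Let $s_j=+1$ for $j\equiv0,1\pmod4$, and $s_j=-1$ otherwise. For small $\delta$, define inner and outer sets
\[
I_j=\{|\xi-v_j|\leq\delta\},\qquad O_j=\{ke:|k-\sqrt2|\leq\tfrac1{10}\delta,\ |e-v_j|\leq\tfrac65\delta\}.
\]
The only relations among three of the points $v_j$, $\sqrt2v_j$ are $v_{j-1}+v_{j+1}+\sqrt2v_{j+4}=0$. So every triad with legs in these sets has one leg in each of $I_{j-1}$, $I_{j+1}$ and $O_{j+4}=-O_j$ for some $j$. Note that $s_{j-1}=-s_{j+1}$ and $s_{j+4}=s_j$.

The multiplier $\zeta$ will be supported on $\bigcup(I_j\cup O_j)$, and on $I_j\cup O_j$ it will act only on helicity $s_j$. For $e$ near $v_j$ choose a smooth unit vector $h_j(e)$ in the range of $P_{s_j}$, with $h_{j+4}(-e)=\overline{h_j(e)}$. In this proof $z$, $w$ and $b$ also denote the $h_j$ components of the Fourier transforms of $z$, $w=\zeta z$ and $B(w,w)$. All other components of $z$ will be zero. The equation to solve is $Lz=-\bar\zeta b$ along each ray, with $z=0$ for large $k$. It implies
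\begin{equation}\label{ray}
k^4e^{-k^2/\gamma}|z(ke)|^2=\frac2\gamma\int_k^\infty r^3e^{-r^2/\gamma}\,T(re)\diff r,\qquad T=-\re(\bar wb).
\end{equation}

We have $B(w,w)=P_{df}((\nabla\times w)\times w)$. Let a triad have signed wavenumbers $\kappa_i$, equal to $k_i$ times the helicity of the leg. Its contributions to $T$ at the three legs are
\begin{equation}\label{waleffe}
-(\kappa_2-\kappa_3,\ \kappa_3-\kappa_1,\ \kappa_1-\kappa_2)\,\re\det\big(\hat w(\xi_1),\hat w(\xi_2),\hat w(\xi_3)\big).
\end{equation}
If $n$ is the unit normal to the triad, then $n\pm ie_i\times n$ are helical vectors. Their determinant has modulus
\[
\frac{|\xi_1\times\xi_2|\,|\kappa_1+\kappa_2+\kappa_3|}{k_1k_2k_3}.
\]
Label our triads so that leg 3 is outer and leg 1 has the same helicity as leg 3. Then $(\kappa_1,\kappa_2,\kappa_3)=\pm(1,-1,\sqrt2)+O(\delta)$. The determinant does not vanish, and \eqref{waleffe} is proportional to
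\begin{equation}\label{ratio}
(-1-\sqrt2,\ \sqrt2-1,\ 2)+O(\delta).
\end{equation}

\emph{Step 2: the outer sets.} On $I_j$ prescribe $w$ to be a smooth radial bump about $v_j$, positive in the interior and the same for all $j$. This determines $b$ on $O_j$:
\[
b(\xi)=\int_{I_{j-1}}(c_j+O(\delta))\,w(\eta)w(\xi-\eta)\diff\eta,\qquad c_j\neq0.
\]
As $O_j$ lies in the open ball of radius $2\delta$ about $\sqrt2v_j$, we have $b\neq0$ and $\arg b=\arg c_j+O(\delta)$ on $O_j$.

On $O_j$ put $\zeta=\chi_1(k)\chi_2(e)\sqrt{g(e)}$. Here $\chi_1\geq0$ is a nonzero bump supported in $|k-\sqrt2|\leq\frac1{10}\delta$. The even cutoff $0\leq\chi_2\leq1$ equals one on the cone over $I_j$ and is supported in the cone over $O_j$. The smooth, even function $g>0$ will be chosen below. Formula \eqref{Linv} now determines $z$ for $k>1+\delta$. On $O_j$ it gives $w=\chi_2^2gw_1$, where $w_1=-\chi_1L^{-1}(\chi_1b)$ does not depend on $g$. Wherever $w_1\neq0$, its argument is $\arg(-c_j)+O(\delta)$. Hence every triad contributes nonnegatively to $T$ at its outer leg. By \eqref{ratio} it does so at leg 2 as well, and it contributes nonpositively at leg 1.

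\emph{Step 3: the inner sets.} Let $G(e)$ be the contribution of the outer set to the integral in \eqref{ray}. Then $G=\chi_2^2gG_1$, with $G_1$ smooth, positive and independent of $g$. The sum of all the negative contributions to this integral along the ray $e$ is linear in $G$. It equals $-\mathcal KG(e)$, where
\[
\mathcal KG(e)=\int\mathcal K(e,e')G(e')\diff e'
\]
and the kernel is smooth, nonnegative and independent of $g$. Integrating \eqref{ray} over directions weights $T\diff\xi$ by $ke^{-k^2/\gamma}$. Comparing the two legs triad by triad with \eqref{ratio}, we find
\[
\int\mathcal K(e,e')\diff e\leq\frac{1+\sqrt2}{2}\cdot\frac{e^{-1/\gamma}}{\sqrt2\,e^{-2/\gamma}}+O(\delta)=0.975\ldots+O(\delta).
\]
Fix $\delta$ so that this is below $0.99$. The Neumann series in $L^1(\mathbb S^2)$ solves $\tilde G=1+\mathcal K(\chi_2^2\tilde G)$, and the solution is smooth, even and at least one. Take $g=\tilde G/G_1$. Then $G-\mathcal KG=1$ on the cone over $I_j$, so the right side of \eqref{ray} is at least $2/\gamma$ on $I_j$.

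The field $w$, and hence $b$, is now known. Continue $z$ inward through $I_j$ by the ordinary differential equation $Lz=-(\bar w/\bar z)b$. The identity \eqref{ray} holds for its solution, so $z$ does not vanish there. Set $\zeta=w/z$ on $I_j$, and continue $z$ to the origin by $Lz=0$. Then $\zeta\in\mathcal Z$. Also $z\in\cH$, because $\hat z$ has bounded support and is $O(k^{-2})$. Thus $F(z,\zeta)=0$.

\emph{Step 4: surjectivity.} By Proposition \ref{Bilinear}, $D_zF$ is a compact perturbation of the identity. So the range of $DF$ is closed and has finite codimension. It therefore suffices, given $f$ with $\hat f\in C_c^\infty(\R^3\setminus\{0\})$, to find $z'\in\cH$ and $a\in\mathcal Z$ with
\[
Lz'+a^*B(w,w)+2\zeta^*B(w,\zeta z'+az)=f.
\]
Take $a=-\zeta z'/z$ on $I_j$, in helicity $s_j$, and $a=0$ otherwise. Then $\zeta z'+az$ is supported on the outer sets. No triad has two outer legs, so the third term vanishes on those sets, and $z'=L^{-1}f$ for $k>1+\delta$. This determines $\zeta z'+az$. What remains is a real-linear ordinary differential equation along each ray, with smooth coefficients and a smooth source. Its solution is smooth away from the origin and is $O(k^{-2})$ there, as required.
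\end{proof}

Fix a unit vector $n$ and let $\sigma(\xi)=(n\cdot\xi)^3e^{-|\xi|^2}$. This function is odd and real analytic.

\begin{lemma}\label{Osc}
Let $f\in\cH$ and $h\in\cH'$. As $|M|\to\infty$, the operators $e^{iM\sigma(D)}$ tend weakly to zero on $\cH$, and
\[
\|B(e^{iM\sigma(D)}f,\cdot)\|_{\cH\to\cH'}\to0,\qquad\|L^{-1}e^{iM\sigma(D)}h\|_\cH\to0.
\]
\end{lemma}

\begin{proof}
The operators are unitary, so we may work with dense sets of $f$ and $h$. The function $\sigma$ is analytic and nonconstant on almost every ray. The Riemann--Lebesgue lemma on each ray, with dominated convergence, gives the weak convergence. With \eqref{Linv} it also gives the last claim, for $\hat h\in C_c^\infty(\R^3\setminus\{0\})$.

Now let $\hat f$ be smooth and compactly supported in the open set $\{(n\cdot\nabla)^2\sigma\neq0\}$, which has full measure. By van der Corput's lemma in the direction $n$, the field $f_M=e^{iM\sigma(D)}f$ tends to zero in $W^{1,\infty}$. It is bounded in $H^1$, so it also tends to zero in $W^{1,3}$. Finally,
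\[
\|B(f_M,v)\|_{\cH'}\lesssim\|f_M\otimes v\|_{H^1}\lesssim\big(\|f_M\|_{W^{1,3}}+\|f_M\|_{L^\infty}\big)\|\nabla v\|_{L^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDisp}]
The balance laws were checked in Proposition \ref{Local}. Take $(z_0,\zeta_0)$ from Proposition \ref{Relaxed}, and let $w_0=\zeta_0z_0$. Choose a finite dimensional $X\subset\mathcal Z$ such that $DF(z_0,\zeta_0)$ maps $\cH\times X$ onto $\cH$. For $\zeta=\zeta_0+a$ with $a\in X$ small, define a helical multiplier, in each helicity, by
\begin{equation}\label{Mobius}
\cU_M(\zeta)=\frac{e^{iM\sigma}+\zeta}{1+\bar\zeta e^{iM\sigma}}=\zeta+\sum_{j\geq1}(1-|\zeta|^2)(-\bar\zeta)^{j-1}e^{ijM\sigma}.
\end{equation}
It equals $e^{i\Phi}$, where $\Phi=M\sigma+2\arg(1+\zeta e^{-iM\sigma})$ is a real, odd Schwartz function. The series and its derivatives in $a$ converge geometrically, uniformly in $M$. Put $F_M(z,a)=F(z,\cU_M(\zeta_0+a))$. The second derivatives of $F_M$ are bounded near $(z_0,0)$, uniformly in $M$.

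We apply Lemma \ref{Osc} to each term of \eqref{Mobius}, writing $\cU_M=\cU_M(\zeta_0)$. It shows that $B(\cU_Mz_0,\cdot)\to B(w_0,\cdot)$ in operator norm, and that $L^{-1}\cU_M^*\to L^{-1}\zeta_0^*$ uniformly on compact subsets of $\cH'$. The same holds for the derivatives in $a$. Consequently, at $(z_0,0)$,
\[
F_M\to0,\qquad D_aF_M\to D_\zeta F(z_0,\zeta_0)|_X=:J,\qquad\|D_zF_M-(I+C\,\cU_M)\|\to0,
\]
where $C=2L^{-1}\zeta_0^*B(w_0,\cdot)$ is compact on $\cH$. Note that $D_zF(z_0,\zeta_0)=I+C\zeta_0$.

We claim that for large $M$ the operators $DF_M(z_0,0)$ have uniformly bounded right inverses. If not, then along a subsequence there are unit vectors $y_M\rightharpoonup y$ with
\[
y_M+\cU_M^*C^*y_M\to0,\qquad J^*y_M\to0.
\]
Here $C^*y_M\to C^*y$ strongly and $\cU_M^*\rightharpoonup\zeta_0^*$. So $y+\zeta_0^*C^*y=0$ and $J^*y=0$, and surjectivity forces $y=0$. But then $C^*y_M\to0$, and hence $y_M\to0$, a contradiction.

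The contraction mapping principle now gives, for large $M$, a zero $(z,a)$ of $F_M$ close to $(z_0,0)$. Let $\cU=\cU_M(\zeta_0+a)$ and $W=\cU z\neq0$. By \eqref{conj}, $W=-(L+\Theta_0(D))^{-1}B(W,W)$. Thus $W$ is a Leray profile for \eqref{Disp} with $\Theta(\xi)=E(W)^{-2}\Theta_0(E(W)\xi)$. Proposition \ref{Localize} completes the proof.
\end{proof}

\section{Explicit blowup for a quadratic model equation}

Let $\mathcal Y$ be the real vector space of smooth maps $Y:\mathbb S^2\to\mathbb C^3$ with $e\cdot Y(e)=0$ and $Y(-e)=\overline{Y(e)}$. Write $\|Y\|$ for the $L^2$ norm. To each $Y$ we associate
\[
V(\xi)=k^6Y(e),\qquad\hat U(\xi)=V(\xi)e^{-k^2}.
\]
Then $V\in C^5(\R^3)$, $U\in H^\infty_{df}$, $LU=-60U-16\Delta U$, and $\|\nabla U\|_{L^2}^2=\frac{15}4\|U\|_{L^2}^2$. In particular $\langle LU,U\rangle=0$. Our goal is to choose $Y$ and $m$ so that
\begin{equation}\label{goal}
\cB_m(U,U)=60U+16\Delta U.
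\end{equation}
The Gaussian factor turns this into a problem about marginals on $\Sigma$.

Parametrize $\Sigma$ by $\xi_1=x$ and $\xi_{2,3}=-x/2\pm\rho y$. Here $y\in\mathbb S^2$, $\rho^2=\frac12-\frac34|x|^2$, and $x$ ranges over $\bB=\{|x|^2<\frac23\}$. Then $p_2-p_3=-2\rho\,x\cdot y$. The marginal of a function $h$ on $\Sigma$ is
\[
h^\flat(x)=\frac\rho2\int_{\mathbb S^2}h\diff y,\qquad\text{so that}\qquad\int_\Sigma h\,\varphi(\xi_1)=\int_\bB h^\flat\varphi\diff x.
\]
For $w\in\dot H^{1/2}_{df}$ and $x\in\bB\setminus\{0\}$, set
\[
w^\sharp(x)=\int_0^\infty r^{18}e^{-r^2(1-|x|^2)}\hat w(rx)\diff r.
\]
By Cauchy--Schwarz, $|x|^2|w^\sharp(x)|$ is bounded by a square integrable function of $x/|x|$, so $w^\sharp\in L^1(\bB)$. Along each ray, $w^\sharp$ is a weighted Laplace transform of $\hat w$ in the variable $k^2$. Hence $w\mapsto w^\sharp$ is injective.

In polar coordinates on $\Gamma$, the pairings of $w$ with $Q_m(U,U)$, $B(U,U)$ and $60U+16\Delta U$ all take the form $(2\pi)^3\int_\bB f\cdot w^\sharp$. The respective fields $f$ are orthogonal to $x$ and are given by
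\begin{align*}
f_m\cdot a&=\big((p_2-p_3)\,m[P_x^\perp a,V(\xi_2),V(\xi_3)]\big)^\flat,\\
f_B&=-iP_x^\perp\big((\xi_1\cdot V(\xi_2))V(\xi_3)\big)^\flat,\\
f_*&=V(-x)\Big(5(1-2|x|^2)_+^4-\tfrac{16}3|x|^2(1-2|x|^2)_+^3\Big).
\end{align*}
For the last one, substitute $\xi=rx$ and use $\int_0^\infty re^{-r^2}(r^2-2|\xi|^2)_+^j\diff r=\frac{j!}2e^{-2|\xi|^2}$. So \eqref{goal} follows from $f_m=f_*-f_B$.

There are three obstructions to solving this. Let
\[
\cP=\operatorname{span}\{1,\ p,\ p^3-p^2\}.
\]
Since $p_1+p_2+p_3=1$, each $q\in\cP$ agrees with an affine function at $p_1,p_2,p_3$. So $\sum_{cyc}(p_2-p_3)q(p_1)=0$, and therefore
\begin{equation}\label{obstruction}
\int_\bB f_m\cdot q(|x|^2)V\diff x=0\qquad\text{for all }m,\ Y\text{ and }q\in\cP.
\end{equation}
For any polynomial $q$ there is a polynomial $\tilde q$ of the same degree, independent of $Y$, with $(\tilde q(-\Delta)U)^\sharp=q(|x|^2)V$. Thus $q=1$ and $q=p$ express the conservation of energy and enstrophy. We now show that there are no further obstructions, beginning with a scalar version.

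\begin{lemma}\label{Scalar}
Let $s\in C_c^2(\bB\setminus\{0\})$ satisfy $\int s\,q(|x|^2)\diff x=0$ for all $q\in\cP$, and let $\epsilon>0$. Then $s=((p_2-p_3)\mu)^\flat$ for some continuous, alternating function $\mu$ with compact support in $\Sigma_\epsilon$.
\end{lemma}

\begin{proof}
For a test function $\varphi$ let $\mathcal D\varphi=\sum_{cyc}(p_2-p_3)\varphi(\xi_1)$. This is alternating. So it is enough to find any $\mu$ with $\int_\Sigma\mu\,\mathcal D\varphi=\int s\varphi$ for all $\varphi$, and then to take three times its alternating part.

A noncollinear triad in $\Sigma$ is determined by its shape $(p_1,p_2,p_3)$ and a rotation $\mathsf R$. Surface measure is $2\pi^2\diff p_1\diff p_2\diff\mathsf R$, with $\diff\mathsf R$ the Haar probability measure, and we absorb the constant into $\mu$. Write
\[
\int s\varphi=\iint g(p,e)\varphi(\sqrt p\,e)\diff e\diff p,
\]
with $\diff e$ normalized, and expand $g=\sum g_\ell$ in spherical harmonics. For each $\ell$ we find a $\mu_\ell$ that reproduces $g_\ell$ and sees only the degree $\ell$ part of $\varphi$.

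Put $d=p_2-p_3$. Let $\psi_0(d)$ be a narrow, even bump with $\int\psi_0\diff p_2=1$. Let $\psi_1$ be the multiple of $d\psi_0$ with $\int d\,\psi_1\diff p_2=1$. Shapes with $d=0$ and $0<p_1<\frac23$ are noncollinear. Since $p_1$ stays in a compact interval below, narrow bumps keep all supports among the noncollinear triads of $\Sigma_\epsilon$. Let $\partial_2$ and $\partial_3$ be the derivatives in $p_1$ with $p_2$, respectively $p_3$, held fixed. In the coordinates $(p_1,d)$ they are $\partial_{p_1}\pm\partial_d$.

\emph{Degrees $\ell\geq2$.} Let $P_\ell$ be the Legendre polynomial. The matrix $A_\ell=(P_\ell(e_i\cdot e_j))$ is a multiple of the Gram matrix of the evaluations at $e_1,e_2,e_3$ on harmonics of degree $\ell$. These evaluations are independent. Indeed, a binary form of degree $\ell\geq2$ can vanish on two of three distinct lines and not on the third, and it extends from the plane to a harmonic polynomial. Also $A_\ell\to I$ locally uniformly in the shape, so the inverses are locally bounded uniformly in $\ell$. Set
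\[
\mu_\ell=\psi_1(d)\sum_j(A_\ell^{-1})_{j1}\,g_\ell(p_1,e_j).
\]
By the Funk--Hecke formula, $\int\mu_\ell\varphi(\xi_i)\diff\mathsf R$ vanishes for $i=2,3$, and for $i=1$ it equals $\psi_1\int g_\ell\varphi\diff e$. This reproduces $g_\ell$. The sum over $\ell$ converges uniformly, because $g\in C^2$ gives $\sup|g_\ell|\lesssim\ell^{-3/2}$.

\emph{Degree $\ell=1$.} We treat one Cartesian component at a time, with $\varphi=h(|\xi|^2)\xi^{(j)}$. We must reproduce a functional $\int g^{(j)}h\diff p$, where $g^{(j)}\in C_c^2((0,\frac23))$. Let $\eta$ be the vector in the plane of the triad whose products with $\xi_1,\xi_2,\xi_3$ are $1,-1,0$. The choice $\mu=3\eta^{(j)}\beta$, with $\beta$ a function of the shape, sees only this component and gives
\[
\iint\beta\,\big((p_2-p_3)h(p_1)-(p_3-p_1)h(p_2)\big)\diff p_1\diff p_2.
\]
For $h=1$ the bracket is $1-3p_3$. After subtracting the effect of a smooth bump $\beta$, we may therefore assume that $\int g^{(j)}=0$. Then $g^{(j)}=-2t'$ with $t$ compactly supported. Take $\beta=\partial_2^2(\psi_0(d)t(p_1))$. Integration by parts removes the second term and gives $\iint\psi_0t\,(dh''+2h')=\int g^{(j)}h$.

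\emph{Degree $\ell=0$.} Now $\varphi=h(|\xi|^2)$ and $\mu$ depends only on the shape. For $h=p^2$, the function $\mathcal D\varphi$ is the Vandermonde determinant up to sign. After subtracting the effect of a smooth bump, we may assume that $g_0$ is orthogonal to $p^2$ as well as to $\cP$. Then $g_0=t''''$ with $t$ compactly supported. Take $\mu=\partial_2^2\partial_3^2(\psi_1(d)t(p_1))$. Since $\partial_2^2\partial_3^2\mathcal D\varphi=d\,h''''(p_1)$, we obtain $\int th''''=\int g_0h$.
\end{proof}

\begin{proposition}\label{Marginal}
Let $Y\in\mathcal Y$ vanish nowhere, and let $\epsilon>0$. Suppose $f=|x|^2\rho^3\tilde f$, where $\tilde f$ is $C^2$ on $\overline\bB\setminus\{0\}$ and $|\nabla^j\tilde f|\lesssim|x|^{-1-j}$ for $j\leq2$. Suppose also that $x\cdot f=0$, that $f(-x)=\overline{f(x)}$, and that $\int f\cdot q(|x|^2)V=0$ for all $q\in\cP$. Then $f=f_m$ for some bounded $m\in\cM_\epsilon$.
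\end{proposition}

\begin{proof}
Let $V^*=\overline V/|V|^2$, so that $V^*\cdot V=1$. Let $\chi\geq0$ be an even cutoff that equals one near zero and is supported where $|d|<\min(\frac\epsilon2,\frac1{10})$. On the support of $\chi(p_2-p_3)$, both $p_2$ and $p_3$ lie in $[\frac1{10},\frac35]$.

The function $A=(\chi(p_2-p_3)(p_2-p_3)^2)^\flat$ is smooth and positive on $\bB\setminus\{0\}$. Near the origin and near $\partial\bB$ it equals $\frac{8\pi}3|x|^2\rho^3$. Put $v=f/A$. Then $|v|\lesssim|x|^{-1}$, and $v\cdot V\in C^2(\overline\bB)$. On $\Sigma$ define
\[
m_1=\sum_{cyc}\chi(p_2-p_3)\,(p_2-p_3)\,v(\xi_1)\otimes V^*(\xi_2)\otimes V^*(\xi_3),
\]
where the cyclic permutations act on the legs and the slots together. This is alternating, and it is bounded because $|p_2-p_3|\lesssim k_1$. The displayed term contributes $Av=f$ to $f_{m_1}$. The other two contribute equal amounts, and so
\[
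f_{m_1}=f+sV^*,\qquad s=2\big(\chi(p_3-p_1)(p_3-p_1)(p_2-p_3)(v\cdot V)(\xi_2)\big)^\flat.
\]
The function $s$ is $C^2$ and is supported in $\frac1{10}\leq|x|^2\leq\frac35$. By \eqref{obstruction} and the hypothesis on $f$, it is orthogonal to $\cP$. Take $\mu$ from Lemma \ref{Scalar}, with $\epsilon/2$ in place of $\epsilon$. Then
\[
m=m_1-\mu\,V^*(\xi_1)\otimes V^*(\xi_2)\otimes V^*(\xi_3)
\]
satisfies $f_m=f$. Averaging $m$ with $\overline{m(-\bxi)[\bar a]}$ enforces the reality condition and leaves $f_m$ unchanged.
\end{proof}

It remains to choose $Y$ so that $f_*-f_B$ is orthogonal to $\cP V$. For $q=1$ this is automatic, since $\langle LU,U\rangle=\langle B(U,U),U\rangle=0$. For the two polynomials $q=p$ and $q=p^3-p^2$, write
\[
\Big(\int f_B\cdot qV\Big)_q=\mathcal C(Y),\qquad\Big(\int f_*\cdot qV\Big)_q=\|Y\|^2\mathbf b.
\]
Here $\mathbf b\in\R^2$ is a fixed vector, and $\mathcal C:\mathcal Y\to\R^2$ is the rotation invariant cubic map with components
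\[
-i\int_\Sigma q(p_1)\,(\xi_1\cdot V(\xi_2))\,(V(\xi_1)\cdot V(\xi_3)).
\]

\begin{lemma}\label{Profile}
The map $Y\mapsto\mathcal C(Y)-\|Y\|^2\mathbf b$ has a zero $Y\in\mathcal Y$ that vanishes nowhere on $\mathbb S^2$, and at which its derivative is onto.
\end{lemma}

\begin{proof}
Choose two noncollinear triads in $\Sigma$, each with $p_1\neq p_2$, that have different values of $\varpi=p_1p_2+p_2p_3+p_3p_1$. Let their directions be $v_1,v_2,v_3$ and $v_4,v_5,v_6$. After a generic rotation of the second triad, every other triple among these six vectors is linearly independent. Let $y_1=y_2$ be a unit normal to the first triad. Let $y_3$ be $i$ times a unit vector in its plane orthogonal to $v_3$. Define $y_4,y_5,y_6$ in the same way. With a fixed bump $\beta\geq0$ equal to one near zero, put
\[
Y_j(e)=\beta(|e-v_j|/\delta)P_e^\perp y_j+\beta(|e+v_j|/\delta)P_e^\perp\overline{y_j}.
\]
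We evaluate the symmetric trilinear form of $\mathcal C$ on these fields, for small $\delta$.

Rotation by $\pi$ about $v_j$ sends $Y_j$ to $-Y_j$, so $\mathcal C(Y_j)=0$. If exactly two indices agree, the remaining leg has length $O(\delta)$, and the factor $k^6$ makes the term $O(\delta^6)$. If the indices are distinct and the directions are independent, no triad contributes.

For the indices $1,2,3$, only a neighborhood of the first triad and its negative contributes, and its weighted measure is comparable to $\delta^5$. At that triad the integrand, summed over the orderings of the legs, equals
\[
-i(\xi_1\cdot y_3)\,(q(p_1)-q(p_2))\,(k_1k_2k_3)^6.
\]
For our two polynomials this is a nonzero real multiple of $(1,-\varpi)$. The indices $4,5,6$ behave in the same way. Hence, along a sequence $\delta\to0$,
\[
\delta^{-5}\mathcal C(Y_1+Y_2+tY_3+Y_4+Y_5+t'Y_6)\to t\mathbf x+t'\mathbf x'
\]
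locally in $C^1$ with respect to $(t,t')$, where $\mathbf x,\mathbf x'\in\R^2$ are independent. Fix a small $\delta$ in this sequence. Then there is a point $(t,t')$ at which $\mathcal C=\delta^5\mathbf b$ and the derivative in $(t,t')$ is invertible.

By the implicit function theorem, this persists after we add $\eta Y_0$ with $\eta\neq0$ small, where $Y_0(e)=P_e^\perp a+ie\times a'$. We choose real, nonparallel vectors $a,a'$ whose directions avoid the supports of the $Y_j$. The field $Y_0$ vanishes nowhere. On the support of each $Y_j$, the field $Y_j$ is purely real or purely imaginary, while both parts of $Y_0$ are nonzero. So the resulting field $\tilde Y$ vanishes nowhere.

Finally let $Y=\delta^{-5}\|\tilde Y\|^2\tilde Y$. Then $\mathcal C(Y)=\|Y\|^2\mathbf b$ and $D\mathcal C(Y)$ is onto. The derivative of $\mathcal C-\|\cdot\|^2\mathbf b$ in the direction $Y$ is $\|Y\|^2\mathbf b$. Its range therefore contains $\mathbf b$, and with it the range of $D\mathcal C(Y)$.
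\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExplicit}]
Take $Y$ from Lemma \ref{Profile}. We check that $f=f_*-f_B$ has the regularity required in Proposition \ref{Marginal}. The field $f_*$ is $C^2$, vanishes near $\partial\bB$, and vanishes to sixth order at the origin. The field $f_B$ is $\rho P_x^\perp$ times a constant multiple of
\[
\int_{\mathbb S^2}\big(x\cdot V(-x/2+\rho y)\big)V(-x/2-\rho y)\diff y.
\]
This integral is $C^2$ on $\bB$. Near the origin it is smooth and vanishes at $x=0$. Near $\partial\bB$ it is a smooth function of $(x,\rho)$ that is even in $\rho$, and it vanishes at $\rho=0$ because $x\cdot V(-x/2)=0$. By Whitney's theorem on even functions, it is $\rho^2$ times a smooth function of $x$ there. Proposition \ref{Marginal} thus gives a bounded $m_0\in\cM_\epsilon$ for which \eqref{goal} holds. Let $Q=Q_{m_0}$.

For $u=R\tau^{-1/2}U(x/\sqrt\tau)$ we have $\hat u=R\tau^4Ve^{-\tau k^2}$. By scaling, $\cB_{m_0}(u,u)=R(60/\tau+16\Delta)u$. The equation therefore reads
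\[
\frac{R'}R+\frac{4\tau'}\tau-\tau'k^2+\nu k^2+R\Big(\frac{60}\tau-16k^2\Big)=0,
\]
which is \eqref{ODE}. This system conserves $\tau^4R|R-\nu|^{15}$.

If $R_0<\nu$, then $R$ decreases and $\tau\leq1+\nu t$. The conserved quantity keeps $\tau$ and $R$ positive, so the solution is global. If $R_0=\nu$, then $R$ is constant and $\tau=1-15\nu t$. If $R_0>\nu$, then $R$ increases and $\tau'\leq\nu-16R_0<0$. The conserved quantity keeps $R$ finite while $\tau>0$. So $\tau$ reaches zero at a finite time $T$, and $R^{16}\tau^4\to R_0(R_0-\nu)^{15}$. It follows that $R\asymp\tau^{-1/4}$ and $\tau\asymp(T-t)^{4/5}$. The remaining claims follow from $\|u\|_{L^\infty}=R\tau^{-1/2}\|U\|_{L^\infty}$ and $\|u\|_{L^2}^2=R^2\tau^{1/2}\|U\|_{L^2}^2$.
\end{proof}

\section{Finite-time blowup for a quadratic model with a smooth symbol}

By \eqref{goal}, $U$ is a Leray profile for the symbol $m_0$. That symbol is not smooth, and it alters interactions between distant scales. We remove both defects by perturbation. Define the polynomial map
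\[
\mathcal F:\cH\times\cM_\epsilon\to\cH,\qquad\mathcal F(v,m)=v+L^{-1}\cB_m(v,v).
\]
It is smooth by Proposition \ref{Bilinear}, and $\mathcal F(U,m_0)=0$.

\begin{proposition}\label{Onto}
The derivative $D\mathcal F(U,m_0)$ is onto.
\end{proposition}

\begin{proof}
Since $D_v\mathcal F$ is a compact perturbation of the identity, the range is closed. Suppose a functional $\Lambda$ annihilates it. Represent $\Lambda\circ L^{-1}$ by $w\in\dot H^{1/2}_{df}$. As $L^{-1}$ has dense range, it is enough to show that $w=0$. We know that
\begin{equation}\label{coker}
\langle Q_m(U,U),w\rangle=0,\qquad\langle Lz+2\cB_{m_0}(U,z),w\rangle=0
\end{equation}
for all $m\in\cM_\epsilon$, and for all $z\in\cH$ with $Lz\in\cH'$.

By the first identity, $w^\sharp$ annihilates every $f$ allowed in Proposition \ref{Marginal}. These include all smooth fields $f$, compactly supported in $\bB\setminus\{0\}$, that have the two stated symmetries and are orthogonal to $\cP V$. Hence $w^\sharp=q(|x|^2)V$ for some $q\in\cP$. By injectivity, $w=\tilde q(-\Delta)U$.

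Let $Z\in\mathcal Y$, and let $U_t=U+tz$ be the field associated with $Y+tZ$. Consider
\[
\phi(t)=\big\langle LU_t+\cB_{m_0}(U_t,U_t),\ \tilde q(-\Delta)U_t\big\rangle.
\]
The first entry vanishes at $t=0$, so $\phi'(0)=0$ by the second identity in \eqref{coker}. On the other hand, $Q_{m_0}$ contributes nothing to $\phi$, by \eqref{obstruction}. If $q=c_0+c_1p+c_2(p^3-p^2)$, this gives
\[
\phi(t)=(2\pi)^3(c_1,c_2)\cdot\big(\mathcal C(Y+tZ)-\|Y+tZ\|^2\mathbf b\big).
\]
Since $Z$ is arbitrary, Lemma \ref{Profile} forces $c_1=c_2=0$. So $w=cU$ for a constant $c$.

Polarizing $\langle\cB_{m_0}(u,u),u\rangle=0$ gives $2\langle\cB_{m_0}(U,z),U\rangle=-\langle\cB_{m_0}(U,U),z\rangle=\langle LU,z\rangle$. The second identity in \eqref{coker} becomes
\[
0=c\big(\langle Lz,U\rangle+\langle LU,z\rangle\big)=2c\,\big\langle(-\Delta-\tfrac{15}4)U,z\big\rangle.
\]
The choice $z=(-\Delta-\frac{15}4)U$ shows that $c=0$.
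\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmQuad}]
The operator $D_v\mathcal F(U,m_0)$ is Fredholm, and $\cM_\epsilon^\infty$ is dense in $\cM_\epsilon$. By Proposition \ref{Onto}, there is a finite dimensional $X\subset\cM_\epsilon^\infty$ such that $D\mathcal F(U,m_0)$ maps $\cH\times X$ onto $\cH$. By the implicit function theorem, for every $m_1$ close to $m_0$ there are $W$ close to $U$ and $m_2\in X$ with $\mathcal F(W,m_1+m_2)=0$.

Take $m_1\in\cM_\epsilon^\infty$. Then $m=m_1+m_2\in\cM_\epsilon^\infty$, so $Q=Q_m$ has the first property in the theorem. It has the second by Proposition \ref{Local}. Finally $W\neq0$ is a Leray profile, and Proposition \ref{Localize} gives the third.
\end{proof}

\end{document}
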